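\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\PN}{\mathbb P_N}
\newcommand{\W}{\mathbb W_N}
\newcommand{\LL}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\Err}{\mathcal E}
\newcommand{\Cc}{\mathfrak C}
\newcommand{\ii}{\mathbf i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Discrete $\beta$--ensembles from a single loop equation]
{Gaussian fluctuations of discrete $\beta$--ensembles from a single loop equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
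We give a short proof of the theorem of Borodin, Gorin and Guionnet that the global fluctuations of
discrete $\beta$--ensembles are Gaussian, with the covariance of random matrix theory. It covers all
$\beta>0$, any number of cuts with fixed filling fractions, and analytic potentials on the whole
line.

Only second moments are estimated. One discrete loop equation and a law of large numbers with no
rate determine the covariance, and the universality of the covariance implies Gaussianity. No
quantitative concentration bound, hierarchy of cumulants, or bootstrap is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Continuous and discrete log--gases}

In a continuous log--gas, $N$ real particles have joint density proportional to
$\prod_{i<j}|x_i-x_j|^\beta\prod_i e^{-NV(x_i)}$. Using loop equations, Johansson \cite{J1} proved
that in the one cut regime its centered linear statistics are asymptotically Gaussian, and that
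their covariance depends on $V$ only through the support of the equilibrium measure. Extensions,
including those to several cuts, are in \cite{BoGu1}, \cite{Shch}, \cite{BoGu2}.

Borodin, Gorin and Guionnet \cite{BGG} found the discrete counterpart of this theory. For
$\theta=\beta/2>0$ and a positive weight $w$, their \emph{discrete $\beta$--ensemble} is the
distribution
\begin{equation}\label{eq_P}
 \PN(\ell)=\frac1{Z_N}\prod_{1\le i<j\le N}\psi(\ell_j-\ell_i)\prod_{i=1}^N w(\ell_i;N),
 \qquad
 \psi(d)=\frac{\Gamma(d+1)\Gamma(d+\theta)}{\Gamma(d)\Gamma(d+1-\theta)},
\end{equation}
on a discrete set of configurations $\ell=(\ell_1<\dots<\ell_N)$. The objects of interest are
\[
 \mu_N=\frac1N\sum_{i=1}^N\delta_{\ell_i/N},\qquad
 G_N(z)=\int\frac{\mu_N(dx)}{z-x},\qquad
 \LL_f=\sum_{i=1}^N\Bigl(f(\ell_i/N)-\E f(\ell_i/N)\Bigr).
\]
We write $X(z)=N(G_N(z)-\E G_N(z))$ for the statistic $\LL_f$ with $f(x)=(z-x)^{-1}$, and
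$G_\mu(z)=\int(z-x)^{-1}\mu(dx)$ for the Stieltjes transform of a measure $\mu$.

The main result of \cite{BGG} is a central limit theorem for $\LL_f$. It comes in two versions, and
we give a simpler proof of both.

\subsection{Global fluctuations on the whole line}

In the first version $\ell_i=\lambda_i+\theta i$ with arbitrary integers
$\lambda_1\le\dots\le\lambda_N$, and $w(x;N)=\exp(-NV(x/N))$. The potential $V$ is real--analytic,
and there are $L\ge1$ and $\kappa>2\theta$ such that
\begin{equation}\label{eq_growth}
 V\text{ is monotone and } V(x)\ge\kappa\ln|x| \text{ on each of the two half--lines } |x|\ge L.
\end{equation}
As we check in Section \ref{Section_support}, $\mu_N$ then converges in probability to a compactly
supported measure $\mu$ with density $\mu(x)\le\theta^{-1}$. A \emph{band} is a maximal interval on
which $0<\mu(x)<\theta^{-1}$. Throughout, $\sqrt{(z-a)(z-b)}$ denotes the branch that is holomorphic
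off $[a,b]$ and behaves as $z$ at infinity.

\begin{theorem}[{\cite[Theorem 1.3]{BGG}}]\label{Theorem_line}
Suppose that for non-real $z$ in a neighborhood of $\mathbb R$,
\begin{equation}\label{eq_offcritical_line}
 e^{-\theta G_\mu(z)}-e^{-V'(z)}e^{\theta G_\mu(z)}=H(z)\sqrt{(z-a_-)(z-a_+)},
\end{equation}
where $a_-<a_+$, and $H$ is holomorphic near $\mathbb R$ and has no real zeros. Then $(a_-,a_+)$ is
the only band of $\mu$. For any bounded analytic $f_1,\dots,f_m$ on $\mathbb R$, the vector
$(\LL_{f_1},\dots,\LL_{f_m})$ converges, in distribution and with all moments, to a centered
Gaussian vector. Its covariance is $\mathcal C(f_i,f_j)$, where
\begin{equation}\label{eq_Cfg}
 \mathcal C(f,g)=\frac1{2\theta\,(2\pi\ii)^2}\oint\!\!\oint f(u)\,g(v)\,\Cc(u,v)\,du\,dv,
\end{equation}
the contours encircle $[a_-,a_+]$, and
\begin{equation}\label{eq_C_one}
 \Cc(u,v)=-\frac1{(u-v)^2}\left(1-\frac{uv-\frac12(a_-+a_+)(u+v)+a_-a_+}
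 {\sqrt{(u-a_-)(u-a_+)}\sqrt{(v-a_-)(v-a_+)}}\right).
\end{equation}
\end{theorem}

\subsection{Global fluctuations on several finite intervals}

In the second version the rescaled particles live asymptotically on a union $K$ of $k$ segments, and
the number of particles in each segment is prescribed. Section \ref{Section_setup} gives the
definitions. In particular, \eqref{eq_C} defines a kernel $\Cc$ which depends only on $2k$ endpoints
and reduces to \eqref{eq_C_one} when $k=1$. We define $\mathcal C(f,g)$ by \eqref{eq_Cfg} with
contours around $K$.

\begin{theorem}[{\cite[Theorems 1.6 and 7.1]{BGG}}]\label{Theorem_main}
Let Assumptions \ref{A_weight}--\ref{A_boundary} hold, and let $f_1,f_2,\dots$ be holomorphic in a
complex neighborhood $\mathcal B$ of $K$. Then, as $N\to\infty$,
\begin{equation}\label{eq_main_cov}
 \E\bigl[X(u)X(v)\bigr]=\frac1{2\theta}\,\Cc(u,v)+o(1),\qquad
 \E\bigl[\LL_{f_1}\LL_{f_2}\bigr]=\mathcal C(f_1,f_2)+o(1).
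\end{equation}
Moreover, all joint moments are asymptotically Gaussian: for every $m\ge1$,
\begin{equation}\label{eq_Wick}
 \E\bigl[\LL_{f_1}\cdots\LL_{f_m}\bigr]=\sum_{\pi}\prod_{\{i,j\}\in\pi}
 \E\bigl[\LL_{f_i}\LL_{f_j}\bigr]+o(1),
\end{equation}
where $\pi$ runs over the pairings of $\{1,\dots,m\}$. The errors are uniform over $u,v$ bounded
away from $K$ and over functions bounded in $\mathcal B$ by a given constant. In particular,
\eqref{eq_Wick} holds for $X(z_1),\dots,X(z_m)$ uniformly on compact subsets of
$\mathbb C\setminus K$.
\end{theorem}

\subsection{The method and earlier work}

The proof in \cite{BGG} has three stages. First, a concentration inequality bounds $N(G_N-G_\mu)$ by
$N^{1/2+\eps}$; it rests on the variational conditions for $\mu$ and on a Fourier representation of
the logarithmic energy. Second, Nekrasov's equation for a multi--parameter complex deformation of
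$\PN$ produces an infinite hierarchy of equations for cumulants. Third, a bootstrap passes through
the hierarchy repeatedly and lowers the exponents until all cumulants are bounded. This strategy
also underlies \cite{DK} and the far more general results of the recent monograph \cite{BoGG}; see
also \cite[Chapter 5]{Gu} and \cite{GH}.

We use only the equation for the covariance, and we do not iterate it. Two observations make this
possible.

\begin{enumerate}
\item Higher moments enter when the nonlinear part of the equation is expanded in powers of
$G_N-G_\mu$. For a covariance, however, only the \emph{fluctuation} of this part matters. By
comparing two independent configurations we show that it is negligible next to the fluctuation of
$NG_N$ as soon as $G_N-G_\mu\to0$, however slowly. The largest variance $S$ of $X(z)$ away from $K$
then satisfies $S\le C+o(1)(1+S)$, so it is bounded. The mean of $N(G_N-G_\mu)$ is never estimated.

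\item Tilting $\PN$ by $e^{t\LL_f}$ gives another discrete $\beta$--ensemble with the same kernel
$\Cc$. The formula for the covariance thus says that $\frac{d^2}{dt^2}\ln\E e^{t\LL_f}$ is
asymptotically independent of $t$. This is the central limit theorem.
\end{enumerate}

As a by-product, the data of the model may converge at an arbitrary rate. We do not discuss the
correction to the mean, which is a separate result of \cite{BGG} and does require a rate.

The remaining ingredients are known, although we prove them in the form we need. The discrete loop
equation is due to Nekrasov \cite{N}. Its proof by cancellation of residues, and the inversion of
its linear part, follow \cite[Sections 4 and 6]{BGG}. Exponential tilting is Johansson's device
\cite{J1}; he computes the first derivative of $\ln\E e^{t\LL_f}$, where we compute the second.
For continuous log--gases, moment bounds that close on themselves were derived from the hierarchy of
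loop equations in \cite{BMP}. Our law of large numbers is the usual large deviations argument, cf.\
\cite{BeGu}, \cite{J2}, \cite{Fe}, \cite{DZ}. The bound on the support uses two ideas from
\cite{J2} and \cite[Section 10]{BGG}: removing the extreme particle, and shifting other particles in
the direction in which $V$ decreases. We combine them in a single map on configurations, which
replaces the comparison of several partition functions.

\subsection{Organization of the paper}

Section \ref{Section_setup} describes the model. Sections \ref{Section_Nekrasov} and
\ref{Section_LLN} supply the two inputs, the loop equation and the law of large numbers. The two
observations above are carried out in Sections \ref{Section_cov} and \ref{Section_CLT}, which prove
Theorem \ref{Theorem_main}. Section \ref{Section_support} deduces Theorem \ref{Theorem_line}.

\section{General setup}\label{Section_setup}

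\subsection{Definition of the system}

Fix $k\ge1$. For each $N$ we are given positive integers $n_1,\dots,n_k$ with sum $N$, and reals
$a_1<b_1<\dots<a_k<b_k$ with $b_p+\theta\le a_{p+1}$. From left to right, the particles form $k$
groups of sizes $n_1,\dots,n_k$. In the $p$th group the first particle lies in
$a_p+\mathbb Z_{>0}$, the last one lies in $b_p-\mathbb Z_{>0}$, and the distances between
neighbors lie in $\theta+\mathbb Z_{\ge0}$. We assume that the set $\W$ of such configurations is
non-empty, and define $\PN$ on it by \eqref{eq_P}. Thus the $p$th group occupies the positions
\begin{equation}\label{eq_lambda}
 a_p+1+\theta(i-1)+\lambda_i,\qquad
 0\le\lambda_1\le\dots\le\lambda_{n_p}\le M_p:=b_p-a_p-2-\theta(n_p-1),
\end{equation}
where $\lambda_i$ and $M_p$ are integers. We will often use that
\begin{equation}\label{eq_basic}
 |\ell_i-\ell_j|\ge\theta|i-j|,\qquad\qquad \psi(d)=d^{2\theta}e^{O(1/d)}\quad(d\ge\theta),
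\end{equation}
the latter by Stirling's formula. Below, $N$ is always large, and $c$, $C$ denote positive constants
that do not depend on $N$.

\subsection{List of regularity assumptions}

\begin{assumption}\label{A_weight}
We have $a_p/N\to\hat a_p$ and $b_p/N\to\hat b_p$, where
$\hat a_1<\hat b_1<\dots<\hat a_k<\hat b_k$. There is a continuous $V:\mathbb R\to\mathbb R$ such
that $w(x;N)=\exp(-NV(x/N)+o(N))$ uniformly on $\bigcup_p[a_p+1,b_p-1]$.
\end{assumption}

\begin{assumption}\label{A_filling}
The filling fractions $\hat n_p=n_p/N$ satisfy $c<\hat n_p<\theta^{-1}(\hat b_p-\hat a_p)-c$.
\end{assumption}

Put $K=\bigcup_p[\hat a_p,\hat b_p]$. Let $\Theta(\hat n)$ be the set of measures on $K$ with
density at most $\theta^{-1}$ and mass $\hat n_p$ on the $p$th segment. The \emph{equilibrium
measure} $\mu$ is the maximizer over $\Theta(\hat n)$ of
\[
 I[\nu]=\theta\iint\ln|x-y|\,\nu(dx)\nu(dy)-\int V(x)\,\nu(dx).
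\]
Its existence and uniqueness are recalled in Section \ref{Section_LLN}. It depends on $N$ through
$\hat n$, which need not converge.

\begin{assumption}\label{A_ratio}
In a complex neighborhood $\mathcal M$ of $K$ there are holomorphic functions $\phi_N^\pm$, which
converge to $\phi^\pm$ uniformly on compact sets, such that
\[
 w(x;N)\,\phi_N^-(x/N)=w(x-1;N)\,\phi_N^+(x/N)\qquad\text{whenever } x-1,\,x\in[a_p+1,b_p-1].
\]
\end{assumption}

\begin{assumption}\label{A_offcritical}
In $\mathcal M\setminus K$ there is a factorization
\[
 Q(z):=\phi^-(z)e^{-\theta G_\mu(z)}-\phi^+(z)e^{\theta G_\mu(z)}=H(z)\sigma(z),\qquad
 \sigma(z)=\prod_{p=1}^k\sqrt{(z-\alpha_p)(z-\beta_p)},
\]
where $\hat a_p\le\alpha_p<\beta_p\le\hat b_p$, the function $H$ is holomorphic in $\mathcal M$, and
$|H|\ge c$ on $K$. Like $\mu$, the data $\alpha_p$, $\beta_p$, $H$ may depend on $N$.
\end{assumption}

\begin{assumption}\label{A_boundary}
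For each $p$,
\[
 \bigl|\phi_N^-\bigl(\tfrac{a_p+1}N\bigr)\bigr|\,\PN(a_p+1\text{ is occupied})+
 \bigl|\phi_N^+\bigl(\tfrac{b_p}N\bigr)\bigr|\,\PN(b_p-1\text{ is occupied})\le e^{-cN}.
\]
\end{assumption}

\begin{remark}
Assumptions \ref{A_weight}, \ref{A_filling}, \ref{A_ratio}, \ref{A_boundary} follow from those with
the same numbers in \cite{BGG}, where rates of convergence are imposed and the two values of
$\phi_N^\pm$ in Assumption \ref{A_boundary} are required to vanish. (We have rescaled the argument
of $\phi_N^\pm$ by $N$.)

Assumption \ref{A_offcritical} is written in \cite{BGG} as $H\ne0$ on $K$. We have made explicit
that this is understood uniformly in $N$, which is how it is used there: the proof of
\cite[Theorem 6.1]{BGG} divides $o(1)$ remainders by $H$ on fixed contours enclosing no zeros of
$H$. There is no distinction when $\mu$ does not depend on $N$, in particular when $k=1$. Uniformity
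is also automatic if the factorization with $H\neq0$ persists at all limit points of $\hat n$.
Indeed, along subsequences $\mu$ converges to the equilibrium measure of such a limit point (see the
proof of Proposition \ref{Prop_LLN}), and $\sigma$ and $H$ converge too. The limit of $Q^2$ has
exactly two zeros on each segment, and the limit of $\sigma^2$ accounts for both.
\end{remark}

\subsection{Contours and the limiting covariance}\label{Section_contours}

Let $\rho(z)$ be the distance from $z$ to $K$. For small $s$, the set $\gamma_s=\{\rho=s\}$ consists
of $k$ loops, which we orient counterclockwise. Put $\|h\|_s=\max_{\gamma_s}|h|$. On a fixed
$\gamma_s$ the function $H=Q/\sigma$ is bounded uniformly in $N$, so by Cauchy's formula $H'$ is
uniformly bounded near $K$. Hence, for all sufficiently small $r$,
\[
 \{\rho\le3r\}\subset\mathcal M\qquad\text{and}\qquad |H|\ge c/2\ \text{ on }\{\rho\le 3r\}.
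\]
We fix any such $r$. For large $N$, all the points $\ell_i/N$ and $(\ell_i+1)/N$ lie in
$\{\rho<r/2\}$.

Let $g$ be holomorphic in $\{\rho>r\}$ and $O(u^{-2})$ at infinity. Its \emph{periods} are the
integrals $\frac1{2\pi\ii}\oint g(u)\,du$ over the $k$ loops of $\gamma_{2r}$. They sum to zero.

\begin{lemma}\label{Lemma_periods}
There is a unique polynomial $P$ of degree at most $k-2$ (so $P=0$ if $k=1$) such that all periods
of $\Upsilon[g]:=g+P/\sigma$ vanish. Moreover, $\|\Upsilon[g]\|_{2r}\le C\|g\|_{2r}$.
\end{lemma}

\begin{proof}
Let $\sigma_p$ be $\sigma$ without its $p$th factor. It is real and non-zero on
$[\hat a_p,\hat b_p]$. Collapsing the loop onto the cut, we see that the $p$th period of $P/\sigma$
equals
\[
 \frac1\pi\int_0^\pi\frac{P(x_s)}{\sigma_p(x_s)}\,ds,\qquad
 x_s=\frac{\alpha_p+\beta_p}2+\frac{\beta_p-\alpha_p}2\cos s .
\]
If all periods vanish, then the real and imaginary parts of $P$ each have a zero in all $k$ segments
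$[\alpha_p,\beta_p]$, and so $P=0$. Thus the periods of $P/\sigma$ define an isomorphism from the
polynomials of degree at most $k-2$ onto the vectors in $\mathbb C^k$ with zero sum. This argument
applies on the whole compact set $\hat a_p\le\alpha_p\le\beta_p\le\hat b_p$, on which the
isomorphism varies continuously. Its inverse is therefore uniformly bounded.
\end{proof}

The kernel in Theorem \ref{Theorem_main} is
\begin{equation}\label{eq_C}
 \Cc(u,v)=\Upsilon_u\left[\frac{\sigma(v)+(u-v)\sigma'(v)-\sigma(u)}{(u-v)^2\,\sigma(u)}\right],
\end{equation}
where $\Upsilon_u$ acts in the variable $u$; the fraction is regular at $u=v$. Since
$\frac{\sigma'(v)}{\sigma(v)}=\frac12\sum_p\bigl(\frac1{v-\alpha_p}+\frac1{v-\beta_p}\bigr)$, this
is the kernel of \cite[Theorem 7.1]{BGG} with $(z,w)=(v,u)$. For $k=1$ the map $\Upsilon$ is the
identity, and \eqref{eq_C} becomes \eqref{eq_C_one} with $(a_-,a_+)=(\alpha_1,\beta_1)$.

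\section{Nekrasov's equation}\label{Section_Nekrasov}

Introduce the random functions
\[
 A(z)=\phi_N^-(z)\prod_{i=1}^N\left(1-\frac\theta{Nz-\ell_i}\right),\qquad
 B(z)=\phi_N^+(z)\prod_{i=1}^N\left(1+\frac\theta{Nz-\ell_i-1}\right).
\]
Nekrasov's equation says that their poles cancel in $\E[A+B]$. We need it with one factor $X(v)$
inserted.

\begin{proposition}\label{Prop_Nekrasov}
Let $\rho(v)\ge2r$. In $\{\rho(z)\le r\}$, the only possible singularities of
\[
 R_N(z)=N\,\E\bigl[X(v)\bigl(A(z)+B(z)\bigr)\bigr]-\frac{\E[A(z)-B(z)]}{2(v-z)(v-z+1/N)}
\]
are simple poles at the $2k$ points $(a_p+1)/N$ and $b_p/N$. Their residues are $O(N^3e^{-cN})$,
uniformly in $v$.
\end{proposition}

\begin{proof}
With $\delta(z)=\frac1{v-z}-\frac1{v-z+1/N}$ we have
\[
 R_N(z)=N\sum_{\ell\in\W}\PN(\ell)\Bigl[\bigl(X(v)-\tfrac12\delta(z)\bigr)A(z)
 +\bigl(X(v)+\tfrac12\delta(z)\bigr)B(z)\Bigr].
\]
Each particle of each configuration gives one simple pole in the $A$--term and one in the $B$--term.
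Let $\ell,\ell'\in\W$ differ only in that $\ell_i=x$ and $\ell_i'=x-1$. We pair the pole of the
$A$--term of $\ell$ at $z=x/N$ with the pole of the $B$--term of $\ell'$ at the same point. The
values of $X(v)$ at $\ell$ and $\ell'$ differ by $\delta(x/N)$, so the two prefactors are equal
there. For $d=x-\ell_j$ of either sign, $\Gamma(s+1)=s\Gamma(s)$ gives
\[
 \frac{\psi(|d|)}{\psi(|d-1|)}=\frac{d\,(d-1+\theta)}{(d-1)(d-\theta)} .
\]
Together with Assumption \ref{A_ratio}, this yields
\[
 \PN(\ell)\,\phi_N^-(x/N)\prod_{j\ne i}\left(1-\frac\theta{x-\ell_j}\right)
 =\PN(\ell')\,\phi_N^+(x/N)\prod_{j\ne i}\left(1+\frac\theta{x-1-\ell_j}\right).
\]
Hence the paired residues cancel.

A pole of an $A$--term is unpaired when its particle cannot move one step to the left, and a pole of
a $B$--term when it cannot move to the right. If the obstacle is a neighbor at distance $\theta$,
then the factor of that neighbor vanishes and the residue is zero. Otherwise the particle sits at
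$a_p+1$ or at $b_p-1$, respectively. By \eqref{eq_basic}, the product over $j\ne i$ is at most
$\prod_{j\ne i}(1+|i-j|^{-1})\le N^2$ in absolute value. Since $X(v)=O(N)$, Assumption
\ref{A_boundary} gives the stated bound.
\end{proof}

\section{Law of Large Numbers}\label{Section_LLN}

All measures in this section are supported in a fixed compact interval, so weak convergence is
metrized by $\mathcal D(\nu,\nu')=\sup\int f\,d(\nu-\nu')$, the supremum being over $1$--Lipschitz
functions. For $\eta>0$, let $I_\eta$ be the functional $I$ with $\ln|x-y|$ replaced by
$\ln\max(|x-y|,\eta)$. It is weakly continuous. If a probability measure $\nu$ has density at most
$\theta^{-1}$, then
\begin{equation}\label{eq_truncation}
 \bigl|I[\nu]-I_\eta[\nu]\bigr|\le\int_{-\eta}^{\eta}\ln\frac\eta{|s|}\,ds=2\eta .
\end{equation}
So $I$ is continuous on such measures and attains its maximum on the compact convex set
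$\Theta(\hat n)$. The maximizer is unique because $I$ is strictly concave. This is the classical
fact \cite[Lemma I.1.8]{ST} that $\iint\ln|x-y|\,(\nu-\nu')(dx)\,(\nu-\nu')(dy)<0$ for distinct
compactly supported probability measures $\nu$, $\nu'$ of finite logarithmic energy.

\begin{lemma}\label{Lemma_energy}
Suppose that, along a sequence of values of $N$, the empirical measures of configurations
$\ell\in\W$ converge to $\nu$. Then $\nu$ has density at most $\theta^{-1}$, and
\[
 J_N(\ell):=N^{-2}\ln\bigl(N^{-\theta N(N-1)}Z_N\,\PN(\ell)\bigr)\longrightarrow I[\nu].
\]
\end{lemma}

\begin{proof}
The bound on the density follows from \eqref{eq_basic}. By \eqref{eq_basic}, Assumption
\ref{A_weight}, and the estimate $\sum_{i<j}(j-i)^{-1}=O(N\ln N)$,
\[
 J_N(\ell)=\frac\theta{N^2}\sum_{i\ne j}\ln\frac{|\ell_i-\ell_j|}N
 -\frac1N\sum_iV\Bigl(\frac{\ell_i}N\Bigr)+o(1).
\]
Truncating the logarithm at $\eta$ changes the right--hand side by at most
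$\frac{2\theta}N\sum_{1\le d\le\eta N/\theta}\ln\frac{\eta N}{\theta d}\le2\eta$, and the truncated
expression tends to $I_\eta[\nu]$. Now use \eqref{eq_truncation} and let $\eta\to0$.
\end{proof}

\begin{proposition}\label{Prop_LLN}
Under Assumptions \ref{A_weight} and \ref{A_filling} there is a sequence $\eps_N\to0$ such that the
event $\Omega_N=\{\mathcal D(\mu_N,\mu)\le\eps_N\}$ has probability at least $1-e^{-N}$.
\end{proposition}

\begin{proof}
It suffices to show that for each fixed $\eps>0$ we have
$\PN(\mathcal D(\mu_N,\mu)>\eps)\le e^{-N}$ for large $N$. Suppose that this fails along a
subsequence, and let $\ell$ be the most probable configuration in this event. Passing to a further
subsequence, we may assume that $\hat n\to\hat n^*$, that $\mu\to\mu^*$, and that the empirical
measure of $\ell$ tends to some $\nu$. Then $\nu$ and $\mu^*$ are distinct elements of
$\Theta(\hat n^*)$.

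Every element of $\Theta(\hat n^*)$ is a limit of elements of $\Theta(\hat n)$: by Assumption
\ref{A_filling}, we can correct its mass on each segment by mixing its density with a vanishing
proportion of the constant $0$ or $\theta^{-1}$. Since $I$ is continuous, $\mu^*$ is the maximizer
on $\Theta(\hat n^*)$. Hence $I[\nu]<I[\mu^*]$.

Next we approximate $\mu^*$ by configurations. In the $p$th segment choose points
$q_1<\dots<q_{n_p}$ with $\mu([\hat a_p,q_i])=i/N$. As the density of $\mu$ is at most
$\theta^{-1}$, the numbers $y_i=N(q_i-\hat a_p)-\theta i$ satisfy
$0\le y_1\le\dots\le y_{n_p}\le M_p+o(N)$. Taking $\lambda_i=\min(\lfloor y_i\rfloor,M_p)$ in
\eqref{eq_lambda} puts the particles at $Nq_i+o(N)$. This gives configurations $\ell^*\in\W$ whose
empirical measures tend to $\mu^*$.

Finally, $|\W|\le(CN)^N$, so by Lemma \ref{Lemma_energy}
\[
 \PN\bigl(\mathcal D(\mu_N,\mu)>\eps\bigr)\le|\W|\,\frac{\PN(\ell)}{\PN(\ell^*)}
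 =\exp\Bigl(N^2\bigl(I[\nu]-I[\mu^*]+o(1)\bigr)\Bigr).
\]
This is eventually smaller than $e^{-N}$, a contradiction.
\end{proof}

\section{Asymptotics of the covariance}\label{Section_cov}

\subsection{Linearization}

To first order, $A+B$ is a function of $G_N$ whose derivative at $G_\mu$ is $-\theta Q$. We
therefore consider the remainder
\[
 \Err(z)=N\bigl(A(z)+B(z)+\theta Q(z)G_N(z)\bigr).
\]
It is of order $N$, but it fluctuates very little. For a complex random variable $\xi$ we write
$\Var\xi=\E|\xi-\E\xi|^2$.

\begin{lemma}\label{Lemma_linear}
Uniformly in $r\le\rho(z)\le3r$,
\[
 \E[A(z)-B(z)]=Q(z)+o(1),\qquad\qquad \Var\Err(z)=o(1)\,\bigl(1+\E|X(z)|^2\bigr).
\]
\end{lemma}

\begin{proof}
We omit $z$ from the notation. Expanding the logarithms, we get, uniformly over $\W$,
\begin{align*}
 A&=\phi_N^-\exp\Bigl(-\theta G_N+\frac{\theta^2}{2N}\,G_N'+O(N^{-2})\Bigr),\\
 B&=\phi_N^+\exp\Bigl(\theta G_N+\frac{\theta^2-2\theta}{2N}\,G_N'+O(N^{-2})\Bigr).
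\end{align*}
In particular, $A$ and $B$ are bounded and $\Err=O(N)$. On the event $\Omega_N$ of Proposition
\ref{Prop_LLN} we have $G_N=G_\mu+o(1)$ and $G_N'=G_\mu'+o(1)$ uniformly. This proves the first
claim.

Now take two independent configurations $\ell$ and $\tilde\ell$, and mark functions of the second
with a tilde. Suppose that both lie in $\Omega_N$. Then the exponents in $A$ and $\tilde A$ are both
$-\theta G_\mu+o(1)$, and their difference is $N^{-1}\bigl(-\theta(X-\tilde X)+o(1)\bigr)$. The
same holds for $B$ with the opposite signs. Therefore,
\begin{align*}
 N(A-\tilde A)&=\bigl(\phi^-e^{-\theta G_\mu}+o(1)\bigr)\bigl(-\theta(X-\tilde X)+o(1)\bigr),\\
 N(B-\tilde B)&=\bigl(\phi^+e^{\theta G_\mu}+o(1)\bigr)\bigl(\theta(X-\tilde X)+o(1)\bigr).
\end{align*}
The main terms add up to $-\theta Q\,(X-\tilde X)$, so
$|\Err-\tilde\Err|\le o(1)\,(1+|X-\tilde X|)$ with a deterministic $o(1)$. With probability at most
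$2e^{-N}$ one of the configurations lies outside $\Omega_N$. Hence
\[
 2\Var\Err=\E|\Err-\tilde\Err|^2\le o(1)\,\bigl(1+\E|X-\tilde X|^2\bigr)+O(N^2e^{-N}),
\]
and $\E|X-\tilde X|^2=2\,\E|X|^2$.
\end{proof}

\subsection{Inversion}

The following operator recovers $g$ from $Qg$ when the latter is known only up to a function
holomorphic near $K$. For $h$ continuous on $\gamma_r$ and $\rho(u)>r$, let
\[
 \T[h](u)=\Upsilon_u\left[\frac1{\sigma(u)}\cdot\frac1{2\pi\ii}
 \oint_{\gamma_r}\frac{h(z)\,dz}{(u-z)H(z)}\right].
\]
This function is holomorphic and vanishes at infinity, so it is bounded by $\|\T[h]\|_{2r}$ on all
of $\{\rho\ge2r\}$.

\begin{lemma}\label{Lemma_T}
\leavevmode
\begin{enumerate}
\item[(a)] If $h$ is holomorphic on $\{\rho\le r\}$, then $\T[h]=0$.
\item[(b)] If $g$ is holomorphic on $\{\rho\ge r\}$, is $O(z^{-2})$ at infinity, and has zero
periods, then $\T[Qg]=g$.
\item[(c)] If $\rho(v)>r$ and $h(z)=Q(z)/(v-z)^2$, then $\T[h](u)=-\Cc(u,v)$.
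\item[(d)] $\|\T[h]\|_{2r}\le C\|h\|_r$.
\item[(e)] If $h$ is holomorphic on $\{r\le\rho\le3r\}$, then
$\|\T[h]\|_{2r}\le C\bigl(\|h\|_{2r}+\|h\|_{3r}\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Cauchy's theorem, since $H$ has no zeros in $\{\rho\le r\}$. In (b) and (c) we have
$Q/H=\sigma$, and we evaluate the integrals by the residues outside $\gamma_r$:
\begin{align*}
 \frac1{2\pi\ii}\oint_{\gamma_r}\frac{\sigma(z)g(z)}{u-z}\,dz&=\sigma(u)g(u)+P_1(u),\\
 \frac1{2\pi\ii}\oint_{\gamma_r}\frac{\sigma(z)\,dz}{(u-z)(v-z)^2}
 &=\frac{\sigma(u)-\sigma(v)-(u-v)\sigma'(v)}{(u-v)^2}+P_2(u).
\end{align*}
The terms $P_1$, $P_2$ come from $z=\infty$. They are polynomials of degree at most $k-2$, because
$\sigma(z)g(z)$ and $\sigma(z)/(v-z)^2$ are $O(z^{k-2})$. Since $\Upsilon[P_i/\sigma]=0$ and
$\Upsilon[g]=g$, we obtain (b) and (c).

Part (d) follows from Lemma \ref{Lemma_periods} and the lower bounds on $|H|$ and $|\sigma|$. So
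does (e), once we move the contour across the point $u\in\gamma_{2r}$:
\[
 \frac1{2\pi\ii}\oint_{\gamma_r}\frac{h(z)\,dz}{(u-z)H(z)}
 =\frac{h(u)}{H(u)}+\frac1{2\pi\ii}\oint_{\gamma_{3r}}\frac{h(z)\,dz}{(u-z)H(z)} .\qedhere
\]
\end{proof}

\subsection{Closing the equation}

\begin{proof}[Proof of \eqref{eq_main_cov}]
Let $S=\sup_{\rho(z)\ge2r}\E|X(z)|^2$, which is finite for each $N$. Take $v$ with $\rho(v)\ge2r$;
all the estimates below are uniform in $v$. Put
\[
 g(z)=\E\bigl[X(z)X(v)\bigr],\qquad\qquad h(z)=\E\bigl[\Err(z)X(v)\bigr].
\]
Since $X(v)$ is centered, the definition of $\Err$ and the first claim of Lemma \ref{Lemma_linear}
give
\begin{equation}\label{eq_linearized}
 R_N(z)=h(z)-\theta Q(z)g(z)-\frac{Q(z)}{2(v-z)^2}+o(1),\qquad z\in\gamma_r .
\end{equation}
We apply $\T$ to each term, using Lemma \ref{Lemma_T}.

By Proposition \ref{Prop_Nekrasov}, $R_N$ is the sum of a function holomorphic on $\{\rho\le r\}$
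and of $2k$ simple fractions that are $o(1)$ on $\gamma_r$. Thus $\T[R_N]=o(1)$ by (a) and (d). The
number of particles inside each loop is deterministic, so $X(z)$ has zero periods and is
$O(z^{-2})$ at infinity. The same is then true of $g$, and $\T[Qg]=g$ by (b). On
$\gamma_{2r}\cup\gamma_{3r}$, the Cauchy--Schwarz inequality and Lemma \ref{Lemma_linear} give
\[
 |h(z)|\le\bigl(\Var\Err(z)\cdot S\bigr)^{1/2}=o(1)(1+S),
\]
so $\T[h]=o(1)(1+S)$ by (e). The last two terms of \eqref{eq_linearized} are covered by (c) and (d).
Altogether,
\begin{equation}\label{eq_closed}
 \E\bigl[X(u)X(v)\bigr]=\frac1{2\theta}\,\Cc(u,v)+o(1)(1+S)
 \qquad\text{uniformly in }\rho(u),\rho(v)\ge2r .
\end{equation}
By (c) and (d), $\Cc$ is uniformly bounded in this range. Setting $v=\bar u$ and taking the supremum
over $u$, we find $S\le C+o(1)(1+S)$. Hence $S$ is bounded. As $r$ can be taken arbitrarily small,
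\eqref{eq_closed} becomes the first formula in \eqref{eq_main_cov}. The second follows from
$\LL_f=\frac1{2\pi\ii}\oint_{\gamma_{2r}}f(z)X(z)\,dz$, with $r$ so small that
$\{\rho\le2r\}\subset\mathcal B$.
\end{proof}

\section{Central Limit Theorem}\label{Section_CLT}

\begin{proof}[Proof of \eqref{eq_Wick}]
We may take $\mathcal B=\{\rho<s\}$ for some $s>0$. Let $f$ be holomorphic in $\mathcal B$, real on
the real axis, and bounded by $1$. We allow $f$ to depend on $N$, which gives the uniformity claimed
in Theorem \ref{Theorem_main}. For real $t$ put $\Lambda_N(t)=\ln\E e^{t\LL_f}$. Then
$\Lambda_N(0)=\Lambda_N'(0)=0$, and $\Lambda_N''(t)$ is the variance of $\sum_if(\ell_i/N)$ in the
ensemble \eqref{eq_P} with the tilted weight
\[
 w(x;N)\,e^{tf(x/N)} .
\]
Let $t=t_N$ be any sequence in $[-t_0,t_0]$, where $t_0=c/5$ with $c$ from Assumption
\ref{A_boundary}. The tilted ensembles satisfy Assumptions \ref{A_weight} and \ref{A_filling} with
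the same $V$ and $\hat n$, hence they have the same $\mu$. After shrinking $\mathcal M$, they
satisfy Assumption \ref{A_ratio} with $\phi_N^+(z)$ multiplied by
$e^{t(f(z)-f(z-1/N))}=1+O(1/N)$, hence with the same $\phi^\pm$. So $Q$, Assumption
\ref{A_offcritical} and the kernel $\Cc$ are unchanged. Finally, the tilt multiplies probabilities
by at most $e^{2t_0N}$, so Assumption \ref{A_boundary} holds with $c/2$ in place of $c$.

We may therefore apply \eqref{eq_main_cov} to the tilted ensembles. Since the sequence $t_N$ is
arbitrary, $\Lambda_N''(t)=\mathcal C(f,f)+o(1)$ uniformly in $|t|\le t_0$. Integrating twice, we
get
\begin{equation}\label{eq_Laplace}
 \E e^{t\LL_f}=\exp\Bigl(\frac{t^2}2\,\mathcal C(f,f)+o(1)\Bigr),\qquad -t_0\le t\le t_0 .
\end{equation}
As $\mathcal C(f,f)$ is bounded, the entire functions $\E e^{t\LL_f}-e^{t^2\mathcal C(f,f)/2}$ are
uniformly bounded in the complex disc $|t|\le t_0$ and tend to zero on its real diameter. By
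Vitali's theorem, all their derivatives at $0$ tend to zero. This is \eqref{eq_Wick} for
$f_1=\dots=f_m=f$.

The moment and the sum over pairings in \eqref{eq_Wick} are both symmetric and multilinear in
$f_1,\dots,f_m$. By polarization, \eqref{eq_Wick} holds for all $f_j$ that are real on the real
axis. It extends to general $f_j$ by linearity, since
$f=\frac12(f+f^*)+\ii\cdot\frac1{2\ii}(f-f^*)$ with $f^*(z)=\overline{f(\bar z)}$. Theorem
\ref{Theorem_main} is proved.
\end{proof}

\begin{remark}
If $\phi_N^\pm$ vanish at the endpoints, as in \cite[Theorem 7.1]{BGG}, then $t_0$ can be taken
arbitrarily large. In that case \eqref{eq_Laplace} also gives the asymptotics of all exponential
moments.
\end{remark}

\section{Exponential bound on the support}\label{Section_support}

We return to the ensemble on the whole line. By \eqref{eq_growth} and \eqref{eq_basic}, its
partition function is finite for large $N$.

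\begin{proposition}\label{Prop_support}
There is $D>\theta$ such that $\PN(\max_i|\ell_i|>DN)\le e^{-N}$ for all large $N$.
\end{proposition}

\begin{proof}
We bound the probability that $x:=\ell_N=\max_i|\ell_i|>DN$. The case of $\ell_1$ follows by
reflection, which changes the state space only by a translation. The plan is to delete the last
particle and to insert a new one into a gap.

Put $L'=L+2\theta+4$ and take $D>L'$. The segment $[LN,L'N]$ contains $N$ disjoint open intervals of
length $2\theta+4$ and at most $N-1$ particles, so one of these intervals is empty. Let $m$ be the
number of particles to the left of it, and choose $y\in\theta(m+1)+\mathbb Z$ within distance $1$ of
its midpoint. With $s=\lceil\theta\rceil-\theta\in[0,1)$, set
\[
 \ell'=(\ell_1,\dots,\ell_m,\ y,\ \ell_{m+1}-s,\dots,\ell_{N-1}-s).
\]
Then $\ell_i'\in\theta i+\mathbb Z$ and $\ell'_{i+1}-\ell'_i\ge\theta$, so $\ell'$ is a
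configuration. We compare $\PN(\ell')$ with $\PN(\ell)$ using \eqref{eq_growth} and
\eqref{eq_basic}. The constants below do not depend on $D$.
\begin{itemize}
\item The shifted particles move to the left and stay in $[LN,\infty)$, so their weights $w$ do not
decrease.
\item The shift multiplies the interaction of a pair $i\le m<j$ by $e^{O(1/(j-i))}$. At most $d$
such pairs have $j-i=d$, so the total factor is $e^{O(N)}$.
\item The weight and the interactions of the new particle contribute at least
$e^{-CN}\bigl(m!\,(N-1-m)!\bigr)^{2\theta}\ge e^{-C'N}N^{2\theta(N-1)}$.
\item The deleted particle was within distance $2x$ of all the others, so it contributed at most
$e^{CN}x^{2\theta(N-1)}(x/N)^{-\kappa N}$.
\end{itemize}
Hence $\PN(\ell)\le e^{CN}(x/N)^{-(\kappa-2\theta)N}\,\PN(\ell')$. The configuration $\ell$ is
determined by $\ell'$, $m$ and $x$. Summing over these, we bound the probability in question by
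\[
 Ne^{CN}\sum_{x\in\theta N+\mathbb Z,\ x>DN}\Bigl(\frac xN\Bigr)^{-(\kappa-2\theta)N}
 \le Ne^{CN}(1+DN)\,D^{-(\kappa-2\theta)N}.
\]
For a sufficiently large $D$ and all large $N$, this is at most $\frac12e^{-N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem_line}]
Take any $D'>D$ and condition on $\max_i|\ell_i|\le D'N$. This changes $\PN$ by at most $e^{-N}$ in
total variation, and produces an ensemble of Section \ref{Section_setup} with $k=1$ and
$K=[-D',D']$. It satisfies Assumptions \ref{A_weight} and \ref{A_filling}, and its equilibrium
measure $\mu$ does not depend on $N$. By Proposition \ref{Prop_LLN}, $\mu_N\to\mu$ in probability,
with or without the conditioning. Assumption \ref{A_ratio} holds with
\[
 \phi_N^-(z)=1,\qquad \phi_N^+(z)=e^{N(V(z-1/N)-V(z))}\longrightarrow e^{-V'(z)} .
\]
Assumption \ref{A_offcritical} is then \eqref{eq_offcritical_line}, and Assumption \ref{A_boundary}
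follows from Proposition \ref{Prop_support}.

Theorem \ref{Theorem_main} now gives the convergence of all joint moments in the conditioned
ensemble. Since $\sum_if_j(\ell_i/N)=O(N)$, removing the conditioning changes a moment of order $m$
by $O(N^me^{-N})$. Convergence in distribution follows, because a Gaussian law is determined by its
moments.

It remains to identify the band. For almost every real $x$, the boundary value $G_\mu(x+\ii0)$ is
finite and has imaginary part $-\pi\mu(x)$. So at $x+\ii0$ the imaginary part of the left--hand side
of \eqref{eq_offcritical_line} is a positive multiple of $\sin(\pi\theta\mu(x))$. By conjugation
symmetry $H$ is real on $\mathbb R$, so the right--hand side is non-real exactly when
$a_-<x<a_+$. Thus, up to a null set, $0<\mu(x)<\theta^{-1}$ precisely on $(a_-,a_+)$.
\end{proof}

\end{document}
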